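\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

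\begin{document}
\title{Central $L$-values of elliptic curves and intersection numbers on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehlen, Guerzhoy, Kane, and Rolen used locally harmonic Maass forms to test the
vanishing of twisted central $L$-values by comparing two finite sums over binary
quadratic forms, at the twelve levels where $X_0(N)$ has genus one. We give a
short proof, in which the difference of the two sums is an intersection number
on a torus. At the levels $11$, $17$, $19$, $21$, $27$, and $32$ we obtain their
theorem in full. At the other six levels their statement is false as printed;
there we give counterexamples and prove a corrected version.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Tunnell's work on congruent numbers \cite{Tunnell} shows that the vanishing of a
central $L$-value can sometimes be decided by a finite count. Ehlen, Guerzhoy,
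Kane, and Rolen \cite{EGKR} found a count of another kind, which runs over binary
quadratic forms as in Dirichlet's class number formula. Their proof constructs a
locally harmonic Maass form as a regularized theta lift and recovers the count
from its jumps. The extensions to higher weight by Males, Mono, Rolen, and Wagner
\cite{MMRW} and by Dombrowsky \cite{Dombrowsky} also rest on locally harmonic
Maass forms. In this paper we replace that theory by the topology of a torus.

We need some notation. Let $N$ be a \emph{dimension one level}, that is, one of
the twelve integers for which $S_2(\Gamma_0(N))$ is spanned by a single newform
$f$. Let $E$ be the corresponding elliptic curve and $E_D$ its quadratic twist by
$D$. Table \ref{tab:data} assigns to $N$ the same negative fundamental
discriminant $D_0$ as in \cite{EGKR}; it is prime to $N$. We call a negative
fundamental discriminant $D\neq D_0$ \emph{admissible} if
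\[
\leg{D}{p}=\leg{D_0}{p}\qquad\text{for all primes } p\mid N.
\]
Every $D\ne D_0$ which is good according to the definition in \cite{EGKR} is
admissible (see Section \ref{sec:good}). For admissible $D$, the discriminant
$\Delta:=DD_0$ is a positive nonsquare prime to $N$, and
$\beta^2\equiv\Delta\pmod{4N}$ is solvable. We call a solution $\beta$ modulo
$2N$ a \emph{root}. For $x\in\Q$, put
\[
F(x):=\sum_{\substack{Q=[a,b,c],\ N\mid a\\ Q(x)>0>a}}\chi(Q),
\qquad
F_\beta(x):=\sum_{\substack{Q=[a,b,c],\ N\mid a\\ Q(x)>0>a\\
b\equiv\pm\beta\ (\mathrm{mod}\ 2N)}}\chi(Q).
\]
Here $Q$ runs over integral binary quadratic forms of discriminant $\Delta$,
$Q(x):=Q(x,1)$, and $\chi$ is the genus character attached to $D_0$. Both sums are
finite. The first is the function $F_{0,N,D,D_0}$ of \cite{EGKR}, and the second
coincides with it when $N$ is a prime power.

\begin{theorem}\label{thm:main}
Let $N$ be a dimension one level, and take $D_0$ and $(x_1,x_2)$ from Table
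\ref{tab:data}. Let $D$ be admissible.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item If $N\notin\{14,15,20\}$, then $L(E_D,1)=0$ if and only if $F(x_1)=F(x_2)$.
\item For every $N$ and every root $\beta$, we have $L(E_D,1)=0$ if and only if
$F_\beta(x_1)=F_\beta(x_2)$.
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{EGKR} asserts the equivalence in (1) at all twelve levels,
for good $D$ and for pairs $(x_{N,1},x_{N,2})$ which are also listed in Table
\ref{tab:data}. (We refer throughout to the arXiv version of \cite{EGKR}.) For
$N\in\{11,17,19,21,27,32\}$ the two pairs are the same, so we recover that
theorem in full. This includes the levels $27$ and $32$ on which the corollaries
of \cite{EGKR} depend. At the other levels the printed statement cannot be
proved, because it is false.

\begin{theorem}\label{thm:false}
Let $(N,D)$ be one of
\[
(14,-299),\quad (15,-259),\quad (20,-123),\quad (24,-155),\quad (36,-35),\quad (49,-19).
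\]
Then $D$ is good according to \cite[Table 2.1]{EGKR} and $L(E_D,1)=0$, but
$F(x_{N,1})\neq F(x_{N,2})$.
\end{theorem}

The proof of Theorem \ref{thm:main} runs as follows. A form $Q$ changes sign
between $x_1$ and $x_2$ exactly when its geodesic separates these points. If they
are $\Gamma_0(N)$-equivalent, then $F_\beta(x_2)-F_\beta(x_1)$ is therefore the
intersection number of a weighted sum of closed geodesics with a fixed loop on
$X_0(N)$. On a torus, an intersection number is a determinant of periods. A
reflection shows that the period of the sum of geodesics is purely imaginary, so
the determinant is this period times a constant independent of $D$. By a theorem
of Waldspurger, the period vanishes exactly when $L(E_D,1)L(E_{D_0},1)$ does. One
example at each nonsquare level then shows that the constant and $L(E_{D_0},1)$
are nonzero.

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
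\item As in \cite{EGKR}, the passage from cycle integrals to $L$-values rests on
work of Waldspurger. We quote his theorem on toric periods \cite{W85}, where
\cite{EGKR} combines his theorem on Fourier coefficients \cite{W81} with Kohnen's
kernel function \cite{Kohnen}. The passage from the finite sums to cycle
integrals, which occupies most of \cite{EGKR}, is proved from scratch in Section
\ref{sec:int}. It needs no theta lifts, Poincar\'e series, Eisenstein series, or
analytic continuation.

\item It is remarked in \cite{EGKR} that $F(x)$ is a weighted intersection number
in the upper half-plane. The closest earlier work in method is that of Skoruppa
\cite{Skoruppa}, who used intersection numbers of Heegner cycles to express
coefficients of Jacobi forms as finite sums, and obtained a congruent number
criterion for discriminants congruent to $1$ modulo $8$. The relation between
periods and intersections of geodesics goes back to Kohnen and Zagier \cite{KZ}
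and Katok \cite{Katok}. Sums of the shape of $F$ were studied by Zagier
\cite{Zagier}, and the device of fixing $b$ modulo $2N$ is taken from \cite{GKZ}.

\item The proof in \cite{EGKR} uses a matrix in $\Gamma_0(N)$ taking $x_{N,1}$ to
$x_{N,2}$. At the six levels of Theorem \ref{thm:false} there is no such matrix,
since the two denominators have different greatest common divisors with $N$. For
$N=24$ it is enough to change the pair. For $N=14,15,20$, the function $F$ is
$\Gamma_0(N)$-invariant for every admissible $D$ (see the end of Section
\ref{sec:int}), which is why we introduce $F_\beta$. For $N=36,49$, the sign of
the functional equation makes $L(E_D,1)$ vanish for every admissible $D$, and
Theorem \ref{thm:main} says that the sums always agree.
\end{enumerate}
\end{remarks}

Section \ref{sec:prelim} contains the definitions, the data for each level, and
Waldspurger's theorem. The intersection formula is proved in Section
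\ref{sec:int}, and the two theorems in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}
Fix an admissible $D$. For $Q=[a,b,c]$ of discriminant $\Delta$, the genus
character is $\chi(Q):=0$ if $(a,b,c,D_0)>1$. Otherwise it is
$\chi(Q):=\leg{D_0}{r}$, where $r$ is any integer prime to $D_0$ represented by
$Q$. Suppose that $Q$ and $Q'$ have discriminant $\Delta$, that $g$ is an integral
matrix, and that $t$ is an integer with $t\det g$ prime to $D_0$. Then
\begin{equation}\label{eq:chi}
Q\circ g=tQ'\quad\Longrightarrow\quad \chi(Q')=\leg{D_0}{t}\chi(Q),
\end{equation}
because $Q\circ g$ and $Q$ represent the same residues modulo $D_0$. In
particular $\chi$ is $\GL_2(\Z)$-invariant, and $\chi(-Q)=-\chi(Q)$ since $D_0<0$.

As $\Delta$ is not a square, $a\neq0$ and $Q(x)\ne0$ for $x\in\Q$. For $x=r/s$,
the identity $s^2\Delta=(2ar+bs)^2-4aQ(r,s)$ shows that only finitely many $Q$
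satisfy $aQ(x)<0$. Thus $F$ and $F_\beta$ are finite sums.

Let $\Gamma:=\Gamma_0(N)/\{\pm1\}$. For each root $\beta$, it acts with finitely
many orbits on
\[
\QQ_\beta:=\{[a,b,c]: b^2-4ac=\Delta,\ N\mid a,\ b\equiv\beta\ (\mathrm{mod}\ 2N)\}.
\]
Since $\beta$ is prime to $N$, the roots $\beta$ and $-\beta$ are distinct, and so
$F=\frac12\sum_\beta F_\beta$.

Let $S_Q\subset\HH$ be the semicircle on which $a|z|^2+b\re z+c$ vanishes. We
orient it so that this function is positive on its left. Any real matrix $g$ of
positive determinant carries $S_{Q\circ g}$ to $S_Q$ and respects these
orientations. The stabilizer $\Gamma_Q$ is infinite cyclic, and the circle
$C_Q:=\Gamma_Q\backslash S_Q$ maps to an oriented loop on $X_0(N)$ which avoids
the cusps. With $\omega:=2\pi i f(z)\,dz$, define
\[
Z_\beta:=\sum_{Q\in\QQ_\beta/\Gamma}\chi(Q)\,C_Q\in H_1(X_0(N),\Z),
\qquad P_\beta:=\int_{Z_\beta}\omega .
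\]

\subsection{Explicit data and good discriminants}\label{sec:good}
The first four columns of Table \ref{tab:data} are the data of
\cite[Table 2.1]{EGKR}. In the last column, $x_1$ and $x_2$ are always
$\Gamma$-equivalent: $1/n$ is equivalent to $0$ when $(n,N)=1$, and
$\smat{-5}{2}{-48}{19}\in\Gamma_0(24)$ takes $1/3$ to $1/9$.

\begin{table}[ht]
\caption{The data at each level, with $m=|D|$}\label{tab:data}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$ & $D_0$ & Condition in \cite{EGKR} & $(x_{N,1},x_{N,2})$ in \cite{EGKR} & $(x_1,x_2)$\\
\hline\hline
11 & $-3$ & $\leg{-11}{m}=1$ & $(0,1/3)$ & $(0,1/3)$\\
17 & $-7$ & $\leg{-68}{m}=1$ & $(0,1/2)$ & $(0,1/2)$\\
19 & $-4$ & $\leg{-19}{m}=1$ & $(0,1/2)$ & $(0,1/2)$\\
21 & $-19$ & $\leg{-7}{m}=-1$, $\leg{-3}{m}=1$ & $(0,1/2)$ & $(0,1/2)$\\
27 & $-4$ & $\leg{-3}{m}=1$ & $(0,1/2)$ & $(0,1/2)$\\
32 & $-3$ & $m\equiv3\ (8)$ & $(0,1/3)$ & $(0,1/3)$\\
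\hline
14 & $-3$ & $\leg{-56}{m}=1$ & $(0,1/2)$ & $(0,1/3)$\\
15 & $-4$ & $\leg{5}{m}=1$, $\leg{-3}{m}\neq-1$ & $(0,1/3)$ & $(0,1/2)$\\
20 & $-3$ & $m\equiv3\ (8)$, $\leg{-20}{m}=1$ & $(0,1/2)$ & $(0,1/3)$\\
24 & $-11$ & $m\equiv3\ (8)$, $\leg{-24}{m}=1$ & $(1/2,1/3)$ & $(1/9,1/3)$\\
36 & $-11$ & $m\equiv3\ (8)$, $\leg{-3}{m}=-1$ & $(0,1/2)$ & $(0,1/5)$\\
49 & $-3$ & $\leg{-7}{m}=-1$ & $(0,1/7)$ & $(0,1/2)$\\
\hline
\end{tabular}
\end{table}

Good discriminants are described twice in \cite{EGKR}. Besides the third column
above, there is a definition in \cite[\S2.2]{EGKR}, which asks that $m$ be odd and
that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\leg{-4N}{m}=1$ if $N$ is not a square;
\item $m\equiv3\pmod 8$ if $N$ is even;
\item $\leg{-p}{m}=-1$ for primes $p\mid N$ with $p\equiv7\pmod8$;
\item $\leg{-p}{m}=(-1)^{r+1}$ for primes $p\equiv3\pmod8$ with $p^r\,\|\,N$, $r\geq1$.
\end{enumerate}
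The two descriptions do not quite agree, so we allow for both. We have
$\leg{-p}{m}=-\leg{D}{p}$ for $p\equiv3\pmod4$ and $\leg{p}{m}=\leg{D}{p}$ for
$p\equiv1\pmod4$. Moreover $\leg{-4}{m}=-1$ for odd $D$, and $m\equiv3\pmod8$
means $\leg{D}{2}=-1$. It follows, for $D\neq D_0$, that (i)--(iv) imply
admissibility at every level, and that the third column implies it for
$N\neq14,15$. Hence in the first six rows Theorem \ref{thm:main} covers both
readings, including even $D$ and $D$ not prime to $D_0$.

The discriminants in Theorem \ref{thm:false} are admissible and satisfy the third
column. They also satisfy (i)--(iv), except for $N=24$, where these four
conditions contradict one another.

\subsection{The work of Waldspurger}
Write $\Delta=d\ell^2$, where $d$ is the discriminant of $K:=\Q(\sqrt\Delta)$, and
let $\OO_\ell\subset K$ be the order of conductor $\ell$. Since $(\Delta,N)=1$,
the $\Gamma$-classes of primitive forms in $\QQ_\beta$ correspond bijectively to
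the $\SL_2(\Z)$-classes of primitive forms of discriminant $\Delta$
\cite[Proposition, p.~505]{GKZ}. They are thus indexed by the narrow class group
$\Pic^+(\OO_\ell)$. We use the following case of Waldspurger's theorem \cite{W85},
which was made explicit in \cite{Popa,MW,CST,LMH}.

\begin{theorem}\label{thm:W}
Let $f$ be a newform of weight $2$ on $\Gamma_0(N)$, and let $K$ be a real
quadratic field of discriminant $d$ in which all primes dividing $N$ split. Let
$\xi$ be a quadratic character of $\Pic^+(\OO_\ell)$ of exact conductor $\ell$,
where $(\ell,N)=1$, and let $\beta^2\equiv d\ell^2\pmod{4N}$. Then
\[
L(f/K,\xi,1)=0\quad\Longleftrightarrow\quad
\sum_{\substack{Q\in\QQ_\beta/\Gamma\\ Q\ \mathrm{primitive}}}\xi(Q)\int_{C_Q}f(z)\,dz=0 .
\]
\end{theorem}

\begin{remark}
For $(\ell,d)=1$, which covers all odd $D$, this is contained in the special value
formula of \cite[\S3]{LMH}. The general case is \cite[Theorem 1.8]{CST} for the
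algebra $M_2(\Q)$. That theorem is stated adelically, so for the sake of even $D$
we recall the dictionary.

Fix a primitive $Q_1=[a,b,c]\in\QQ_\beta$ and embed $K$ in $M_2(\Q)$ by
$\sqrt\Delta\mapsto\smat{-b}{-2c}{2a}{b}$. The order $R$ of integral matrices which
are upper triangular modulo $N$ then meets $K$ in $\OO_\ell$. Let $\varphi$ be the
adelic lift of $f$, and let $h\in\SL_2(\R)$ take the imaginary axis to $S_{Q_1}$.
The local sign conditions of \cite{CST} hold because every place is split in $K$
or unramified for $f$. Their theorem says that $L(f/K,\xi,1)$ is a nonzero
multiple of
\[
\Bigl|\int_{K^\times\A^\times\backslash\A_K^\times}\varphi(th)\,\xi(t)\,dt\Bigr|^2 .
\]
(Their test vector is the $\xi$-component of $\varphi(\,\cdot\,h)$ under the
maximal compact subgroup of $K_\infty^\times$, and it has the same integral.)
Modulo $\widehat\OO_\ell^\times$, the domain consists of circles of equal measure
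indexed by $\Pic^+(\OO_\ell)$. Write a finite id\`ele $t$ as an element of
$g\widehat R^\times$ with $g\in\GL_2^+(\Q)$. Then
$\varphi(tsh)=\varphi(g_\infty^{-1}sh)$ for $s\in K_\infty^\times$. So the circle
through $t$ contributes a fixed nonzero multiple of $\xi(t)\int_{C_Q}f(z)\,dz$,
where $Q=(Q_1\circ g)/\det g$ is the translate of $Q_1$ under the usual action of
the class group. Summing over the circles gives the sum in Theorem \ref{thm:W}, up
to a nonzero factor.
\end{remark}

\begin{lemma}\label{lem:L}
For admissible $D$ and any root $\beta$, we have $P_\beta=0$ if and only if
$L(E_D,1)L(E_{D_0},1)=0$.
\end{lemma}

\begin{proof}
By admissibility, the primes dividing $N$ split in $K$ and do not divide $\ell$.
Let $\xi=\leg{D_0}{\cdot}\circ\mathrm{N}_{K/\Q}$ be the ring class character of
$K(\sqrt{D_0})/K$. Its induction to $\Q$ is $\leg{D}{\cdot}\oplus\leg{D_0}{\cdot}$.
Hence $L(f/K,\xi,s)=L(E_D,s)L(E_{D_0},s)$, and the conductor $\mathfrak f$ of $\xi$
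satisfies $d\,\mathrm{N}\mathfrak f=DD_0$. As $\mathfrak f$ is Galois stable,
$\mathfrak f=\ell\OO_K$. A primitive form $Q$ which represents a positive integer
$r$ prime to $\Delta$ corresponds to an ideal of norm $r$, so $\xi(Q)=\chi(Q)$.
Finally, $\chi$ vanishes on imprimitive forms, since every prime dividing $\ell$
divides $D_0$. Now apply Theorem \ref{thm:W}.
\end{proof}

\section{Intersection numbers}\label{sec:int}

We begin with two symmetries of the periods. For a prime power $q\,\|\,N$, let
$w_q=\pm1$ be the eigenvalue of the Atkin--Lehner involution $W_q$ on $f$, and put
\[
\mu:=\frac12\prod_{q\,\|\,N}\left(1+w_q\leg{D_0}{q}\right).
\]
This number does not depend on $D$.

\begin{lemma}\label{lem:sym}
For every root $\beta$, the period $P_\beta$ is purely imaginary, and the sum of
$P_{\beta'}$ over all roots $\beta'$ equals $2\mu P_\beta$.
\end{lemma}

\begin{proof}
The reflection $\iota(z)=-\bar z$ normalizes $\Gamma$, and $\iota^*\omega=\bar\omega$
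because $f$ has real coefficients. For $Q=[a,b,c]\in\QQ_\beta$, let
$Q^*:=[-a,b,-c]\in\QQ_\beta$. Then $\iota$ maps $S_Q$ to $S_{Q^*}$. It exchanges
left and right, and it also exchanges the positive and negative sides, so it
respects the orientations. Since $Q^*(X,Y)=-Q(X,-Y)$, we have $\chi(Q^*)=-\chi(Q)$
by \eqref{eq:chi}. Thus $\iota Z_\beta=-Z_\beta$, and $\overline{P_\beta}=-P_\beta$.

Next write $W_q=\smat{qr}{s}{Nt}{qu}$, with integers $r,s,t,u$ and determinant $q$.
For $Q\in\QQ_\beta$, the form $Q':=(Q\circ W_q)/q$ is integral of discriminant
$\Delta$. Its first coefficient is divisible by $N$, and its middle coefficient is
congruent to $\beta':=\beta(qru+stN/q)$ modulo $2N$. Here
\[
\beta'\equiv-\beta\pmod{2q},\qquad \beta'\equiv\beta\pmod{2N/q}.
\]
As $W_q$ normalizes $\Gamma$ and induces an involution, $Q\mapsto Q'$ is a bijection
from $\QQ_\beta/\Gamma$ to $\QQ_{\beta'}/\Gamma$. It follows from \eqref{eq:chi} and
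$W_q^*\omega=w_q\omega$ that $P_{\beta'}=w_q\leg{D_0}{q}P_\beta$. Since
$(\Delta,N)=1$, each root is obtained from $\beta$ by changing the sign at exactly
one set of prime powers $q\,\|\,N$. Summing over these sets gives the second claim.
\end{proof}

Because $X_0(N)$ has genus one, integration of $\omega$ identifies it with
$\C/\Lambda$, where $\Lambda$ is the period lattice. Let $V$ be the area of this
torus. The intersection number of two $1$-cycles is
\begin{equation}\label{eq:torus}
Z\cdot Z'=\frac1V\,\im\left(\overline{\int_Z\omega}\ \int_{Z'}\omega\right),
\end{equation}
since both sides are alternating bilinear forms which equal $1$ on a positively
oriented basis of $\Lambda$. This leads to the formula on which the paper rests.

\begin{proposition}\label{prop:key}
If $x,y\in\Q$ are $\Gamma$-equivalent and $\beta$ is a root, then
\[
F_\beta(y)-F_\beta(x)=\frac{iP_\beta}{V}\,\re\int_x^y\omega
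\qquad\text{and}\qquad
F(y)-F(x)=\mu\bigl(F_\beta(y)-F_\beta(x)\bigr).
\]
\end{proposition}

\begin{proof}
In the terms of $F_\beta(x)$ with $b\equiv-\beta$, replace $Q$ by $-Q$. Since $\chi$
is odd, this gives
$F_\beta(x)=\frac12\sum_{Q\in\QQ_\beta}\chi(Q)(\sgn Q(x)-\sgn a)$. Hence, for any two
rational numbers,
\begin{equation}\label{eq:sgn}
F_\beta(y)-F_\beta(x)=\sum_{Q\in\QQ_\beta}\chi(Q)\,\frac{\sgn Q(y)-\sgn Q(x)}{2}.
\end{equation}

Join $x$ to $y$ by a smooth simple path $\sigma$ in $\HH$ which is vertical near
both ends. Its image $\bar\sigma$ on $X_0(N)$ is a loop. The finitely many loops
$C_Q$ stay away from the cusps, so the ends of $\sigma$ meet no $S_Q$. The family
$(S_Q)$ is locally finite. We may therefore arrange that $\sigma$ crosses it
finitely often, transversally, and never at an elliptic point.

A crossing from the right of $S_Q$ to its left counts $+1$, and there
$a|z|^2+b\re z+c$ passes from negative to positive. The opposite crossing counts
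$-1$. This function equals $Q(x)$ and $Q(y)$ at the ends of $\sigma$, so
\[
S_Q\cdot\sigma=\tfrac12\bigl(\sgn Q(y)-\sgn Q(x)\bigr).
\]
A crossing of $C_Q$ with $\bar\sigma$ is given by a point $z$ of $\sigma$ and a coset
$\Gamma_Q\gamma$ with $\gamma z\in S_Q$. That is the same as a crossing of $\sigma$
with $S_{Q\circ\gamma}$, for a unique form $Q\circ\gamma$ in the orbit of $Q$. The
two signs agree because $\HH\to X_0(N)$ is conformal at $z$. Grouping
\eqref{eq:sgn} by orbits, we find
\[
F_\beta(y)-F_\beta(x)=Z_\beta\cdot\bar\sigma
=\frac1V\,\im\left(\overline{P_\beta}\int_x^y\omega\right)
\]
by \eqref{eq:torus}. The first formula follows because $P_\beta$ is purely
imaginary. The second follows from the first, $F=\frac12\sum_{\beta'}F_{\beta'}$,
and Lemma \ref{lem:sym}.
\end{proof}

\begin{remark}
The condition $\mu\neq0$ is the sign condition of \cite[Corollary 3]{Kohnen}. It
fails for $N=14$, $15$, and $20$, where respectively $w_7=-1$, $w_5=-1$, and
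$w_5=1$. At these levels $F$ takes the same value at any two equivalent points.
\end{remark}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:false}}\label{sec:proofs}

\subsection{Computation of the sums}
By \eqref{eq:sgn} and the oddness of $\chi$, the difference $F(y)-F(x)$ is the sum
of $\chi(Q)$ over the forms with $N\mid a$ and $Q(y)>0>Q(x)$. Take $x=0$ and
$y=1/n$, and write $Q\circ\smat10n1=[A,B,-C]$, so that
$Q=[A-nB-n^2C,\ B+2nC,\ -C]$. We obtain
\begin{equation}\label{eq:compute}
F(1/n)-F(0)=\sum_{\substack{B^2+4AC=\Delta,\ \ A,C>0\\
A\equiv nB+n^2C\ (\mathrm{mod}\ N)}}\chi([A,B,-C]).
\end{equation}
For $F_\beta$ one adds the condition $B+2nC\equiv\pm\beta\pmod{2N}$. Each $|D_0|$ is
a prime power, so the summand is $\leg{D_0}{A}$ if $(A,D_0)=1$ and $-\leg{D_0}{C}$
otherwise.

For example, if $N=32$, $D=-11$, and $n=3$, then the only triple $(A,B,C)$ is
$(1,5,2)$, and the sum is $1$. If $N=11$, $D=-4$, and $n=3$, then the triples are
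$(1,-2,2)$ and $(2,\pm2,1)$, $(1,2,2)$, $(1,0,3)$, $(3,0,1)$ before the congruence
is imposed. Only the first satisfies it, and the sum is again $1$.

Table \ref{tab:sums} lists all the values of \eqref{eq:compute} that we need. To
make checking by hand easy, it shows the contribution of each $|B|<\sqrt\Delta$
with $B\equiv\Delta\pmod2$, in increasing order of $|B|$. Rows with an entry for
$\beta$ refer to $F_\beta$, and the others to $F$. Every $D$ in the table is
admissible.

\begin{table}[ht]
\caption{Values of \eqref{eq:compute}}\label{tab:sums}
\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|l|c|}
\hline
$N$ & $D$ & $n$ & $\beta$ & Contributions & Sum\\
\hline\hline
11 & $-4$ & 3 & & $0,1$ & $1$\\
17 & $-3$ & 2 & & $1,1$ & $2$\\
19 & $-7$ & 2 & & $0,1,1$ & $2$\\
21 & $-31$ & 2 & & $0,0,-1,0,0,1,1,0,0,1,2,0$ & $4$\\
27 & $-7$ & 2 & & $1,1,0$ & $2$\\
32 & $-11$ & 3 & & $0,0,1$ & $1$\\
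14 & $-19$ & 3 & 1 & $0,-1,-1,-1$ & $-3$\\
15 & $-19$ & 2 & 4 & $-1,-1,0,-1,-1$ & $-4$\\
20 & $-43$ & 3 & 7 & $-1,-1,-1,1,-1,0$ & $-3$\\
24 & $-35$ & 3 & & $1,0,0,0,0,0,1,0,1,1$ & $4$\\
24 & $-35$ & 9 & & $-1,0,0,0,0,0,-1,0,-1,-1$ & $-4$\\
\hline\hline
14 & $-299$ & 2 & & $-1,-3,-1,2,1,-2,-2,-2,-2,-1,-2,1,-1,-2,-1$ & $-16$\\
15 & $-259$ & 3 & & $0,0,-2,0,-1,0,0,0,-2,0,-2,0,0,0,0,0,-1$ & $-8$\\
20 & $-123$ & 2 & & $0,0,-2,0,-2,-2,-1,0,0,-1$ & $-8$\\
24 & $-155$ & 2 & & $0,-2,0,-2,0,0,-1,-4,-4,2,0,-1,-2,0,-1,-2,0,-2,-2,-2,-1$ & $-24$\\
24 & $-155$ & 3 & & $2,0,0,0,0,0,-1,0,0,0,0,-1,0,0,-1,2,0,0,0,0,-1$ & $0$\\
36 & $-35$ & 2 & & $0,-1,-1,-2,0,-1,0,-2,0,-1$ & $-8$\\
49 & $-19$ & 7 & & $1,0,0,0$ & $1$\\
\hline
\end{tabular}
\end{table}

\subsection{Proof of Theorem \ref{thm:main}}
Put $\kappa:=\frac iV\re\int_{x_1}^{x_2}\omega$. By Proposition \ref{prop:key},
\begin{equation}\label{eq:final}
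F_\beta(x_2)-F_\beta(x_1)=\kappa P_\beta,\qquad F(x_2)-F(x_1)=\mu\kappa P_\beta
\end{equation}
for every admissible $D$ and every root $\beta$. Neither $\kappa$ nor $\mu$ depends
on $D$ or $\beta$.

Suppose that $N\neq36,49$. The upper part of Table \ref{tab:sums} gives one
admissible discriminant for which a difference in \eqref{eq:final} is nonzero. It is
the first difference if $N\in\{14,15,20\}$, and the second otherwise. Hence
$\kappa\neq0$, and $\mu\neq0$ for $N\notin\{14,15,20\}$. The period is also nonzero
for that discriminant, so $L(E_{D_0},1)\neq0$ by Lemma \ref{lem:L}. For an arbitrary
admissible $D$, Lemma \ref{lem:L} now says that $L(E_D,1)=0$ if and only if
$P_\beta=0$. Both assertions follow from \eqref{eq:final}.

If $N=36$ or $49$, then $E$ has root number $+1$, and $E_D$ has root number
$\leg{D}{-N}=-1$. So $L(E_D,1)=0$ for every admissible $D$. By Lemma \ref{lem:L} we
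have $P_\beta=0$, and both differences in \eqref{eq:final} vanish as well.\qed

\subsection{Proof of Theorem \ref{thm:false}}
The six discriminants satisfy the third column of Table \ref{tab:data}, and the lower
part of Table \ref{tab:sums} shows that $F(x_{N,1})\neq F(x_{N,2})$. We prove that
$L(E_D,1)=0$ without using Theorem \ref{thm:main}. In each row of Table
\ref{tab:points}, the curve $E'\colon v^2=g(u)$ has conductor $N$, so it is isogenous
to $E$. The last column is a rational point on its twist $Dv^2=g(u)$.

\begin{table}[ht]
\caption{Rational points on the twists}\label{tab:points}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|}
\hline
$N$ & $D$ & $g(u)$ & $(u,v)$\\
\hline\hline
14 & $-299$ & $u(u^2+22u-7)$ & $(4/13,\ 2/169)$\\
15 & $-259$ & $u(u-9)(u-25)$ & $(-12,\ 6)$\\
20 & $-123$ & $u(u^2+u-1)$ & $(-27/16,\ 3/64)$\\
24 & $-155$ & $u(u^2-u+1)$ & $(-5,\ 1)$\\
36 & $-35$ & $u^3-27$ & $(-2,\ 1)$\\
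49 & $-19$ & $u(u^2-42u-7)$ & $(9,\ 12)$\\
\hline
\end{tabular}
\end{table}

Suppose that this point has finite order $k$. Then $k\leq12$ by Mazur's theorem
\cite{Mazur}. Since $(u,v\sqrt D)\in E'[k]$ and $v\neq0$, the field $\Q(E'[k])$
contains $\sqrt D$. This field is unramified at the primes not dividing $kN$, while
$D$ is squarefree and prime to $N$. Hence $D\mid k$, which is impossible because
$|D|\geq19$. So $E_D(\Q)$ is infinite. By the theorem of Gross--Zagier and Kolyvagin
\cite[Chapter 3]{Darmon}, an elliptic curve over $\Q$ with nonzero central $L$-value
has only finitely many rational points. Therefore $L(E_D,1)=0$.\qed

\end{document}
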